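\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Semiclassical quantization with bifurcating and core-scattered orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Rydberg atoms other than hydrogen, closed orbits bifurcate and are also
scattered into one another by the ionic core. For an atom with a short-range
spherical core in an electric field $F$, we collect both effects in a finite
secular matrix and prove that it yields the individual $m=0$ levels and their
oscillator strengths below the Stark saddle. At fixed scaled energy the mean
level spacing is of order $F$. Two action integrals and the quantum defects
determine every level to within $O(F^{7/4})$, and explicit corrections reduce
the error below any power of $F$. The bounds are uniform through all
bifurcations, and those for the levels need no assumption on their separation.
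\end{abstract}

\maketitle

How much of an atomic spectrum is fixed by classical motion is one of the
oldest questions of quantum theory. For Rydberg atoms in external fields,
closed-orbit theory \cite{Du88,Bog89} gives an answer at low resolution: each
orbit that leaves the nucleus and returns to it modulates the absorption
cross section. Single lines are harder to obtain, because the orbit sum does
not converge and its terms become infinite at bifurcations. Bartsch, Main and
Wunner \cite{Bar02} dealt with both defects by applying harmonic inversion
\cite{Mai97} to a sum of uniform approximations \cite{Gao97}. They computed
resolved Stark spectra of hydrogen, judged them against quantum calculations,
and later improved the treatment of closely spaced bifurcations \cite{Bar03}.
They also proposed that diffractive contributions could be included.

Such contributions are present in every other atom, where the core destroys
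separability. Two difficulties then arise. Firstly, the core joins arbitrary
sequences of closed orbits \cite{Gao92,Dan95}, and these proliferate
exponentially. Granger and Greene \cite{Gra00} summed the scattering series,
but their formula still needs the hydrogenic recurrences as input. Secondly,
the level spacing is of second order in the effective Planck constant, so a
leading-order theory cannot resolve it in the semiclassical limit.

A different route is the local frame transformation of Fano \cite{Fan81} and
Harmin \cite{Har82}, which couples parabolic channels through the quantum
defects. Its accuracy has been debated \cite{Zha12,Gia15,Ush19}. Giannakeas,
Greene and Robicheaux \cite{Gia16} restored the channels that it omits and
found errors 10 to 100 times smaller in numerical tests. For an $s$-wave core,
a secular equation in terms of the hydrogenic levels has also been used to
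study level statistics \cite{Jon98}. We know of no proved error bound for any
of these schemes.

In this Letter we construct a semiclassical quantization rule for the atom with
a core and prove that it is accurate to all orders. The coupling of parabolic
channels by a core reaction operator is taken from Refs.~\cite{Har82,Gia16}.
What is new is a set of channel weights, computed from action integrals, that
remains valid at the axial orbits where the bifurcations occur, together with
the corrections due to the field inside the core and the error bounds. Without
a core, the rule reduces to higher-order torus quantization
(cf.\ Ref.~\cite{Kon97}). The work is analytical, and no numerical results are
reported.

In atomic units, the Hamiltonian is
\begin{equation}
 H=\tfrac12p^2-\frac1r+V(r)+Fz\;,\qquad |V(r)|\le Cr^{-1}e^{-2\kappa r}\;,
\end{equation}
with real $V$ and $\kappa>0$. We assume that no quantum defect at threshold is
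exactly half-integer. As in Ref.~\cite{Bar02}, we consider $m=0$. The light
prepares a state $d$, the dipole operator applied to the field-free initial
state, with $e^{2\kappa r}d\in L^2$. The levels $E_n$ and the strengths
$I_n=|\langle n|d\rangle|^2$ are contained in
\begin{equation}
 g(E)=\langle d|(E-H)^{-1}|d\rangle=\sum_n\frac{I_n}{E-E_n}\;.
\end{equation}
We put $h=F^{1/4}$ and $E=-\epsilon h^2$. The parameter $\epsilon$ ranges over
a compact interval in $(2,\infty)$, so that $E$ lies below the saddle. All
estimates refer to $h\to0$ and are uniform in $\epsilon$, and $O(h^\infty)$
means $O(h^L)$ for every $L$. The mean level spacing is of order $h^4=F$.

Let $u^2=r+z$ and $v^2=r-z$. To make the levels discrete, we impose Dirichlet
conditions on the walls $h^2u^2=2$ and $h^2v^2=2$, which are classically
forbidden. This does not affect the observable spectrum. Indeed, by Agmon's
estimate \cite{Dim99}, $(E-H)^{-1}d$ is $O(e^{-c/h}/\mathrm{Im}\,E)$ near the
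walls. After a cut-off it solves the equation without walls up to a remainder
of that size. The two response functions therefore differ by
$O(e^{-c/h}/(\mathrm{Im}\,E)^2)$ for $0<\mathrm{Im}\,E\le1$.

We regard $u$ and $v$ as the radii in two planes that together form
$y\in\mathbb R^4$, with $y^2=2r$. Then
\begin{gather}
 y^2(H-E)=B-2\;,\qquad B=A+W\;,\qquad W=y^2V\;,\\
 A=-\tfrac12\nabla_y^2+Q\;,\qquad Q=-Ey^2+\tfrac12F(u^4-v^4)\;.
\end{gather}
From now on scalar products are taken with $uv\,du\,dv$. The physical one has
an extra factor $y^2$, and the azimuthal $2\pi$ is dropped. The number
$\mathcal N(E)$ of levels below $E$ equals the number of eigenvalues of $B$
below $2$, and $g=-\langle y^2d|(B-2)^{-1}|y^2d\rangle$. The hydrogenic part
$A=A_++A_-$ separates into an uphill and a downhill oscillator. Their
potentials are $U_\pm=\epsilon x\pm x^2/2$, where $x=h^2u^2$ or $h^2v^2$ lies
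in $[0,2]$. We fix $0<\alpha<1/2$ with $2+2\alpha<2\epsilon-2$. For oscillator
energies $0\le\lambda\le2+2\alpha$ there is then one turning point $x_t<2$.

The classical input consists of two action functions. We solve
\begin{equation}
 P^2=\frac q{h^2}+\frac1{4x^2}+P^{1/2}\bigl(P^{-1/2}\bigr)''\;,\qquad
 q=\frac{\lambda-U_\pm(x)}{2x}\;,
 \label{P}
\end{equation}
recursively in powers of $h^2$ and, following Dunham \cite{Dun32}, define
\begin{equation}
 n_\pm(\lambda)=\frac1{2\pi}\oint P\,dx
 =h^{-1}n_\pm^{(0)}+h\,n_\pm^{(1)}+h^3n_\pm^{(2)}+\dots
 \label{n}
\end{equation}
The contour surrounds $[0,x_t]$, and
$n^{(0)}=\pi^{-1}\int_0^{x_t}\sqrt q\,dx$. To leading order, $2\pi n$ is the
action of one excursion from the nucleus and back, and $2\pi n'$ is its
duration in the regularized time $\tau$. We fix an order $N\ge1$, truncate
(\ref{n}) after $n^{(2N)}$, and set
\begin{equation}
 n_+(\lambda_j)=j+\tfrac12\;,\quad n_-(\mu_k)=k+\tfrac12\;,\quad
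 \rho^+_j=\frac1{n_+'(\lambda_j)}\;,\quad \rho^-_k=\frac1{n_-'(\mu_k)}\;.
 \label{EBK}
\end{equation}
Here $j,k\ge0$ run over the $O(1/h)$ values with
$\lambda_j,\mu_k\le2+\alpha$. We write $s_{jk}=\lambda_j+\mu_k-2$.

Next we separate waves that have returned to the core from those that have not.
Choose $\tau_1>0$ below the minimum of $2\pi\,dn_\pm^{(0)}/d\lambda$, and a
smooth real function $\chi(\tau)$ that equals $1$ near $0$ and vanishes for
$\tau\ge\tau_1$. Then $1/s=\bar R(s)+R(s)$, where
\begin{equation}
 \bar R(s)=\int_0^\infty\!\chi(h\tau)\sin\tau s\,d\tau\;,\quad
 R(s)=\frac{\vartheta(s/h)}s\;,\quad
 \vartheta(t)=-\int_0^\infty\!\chi'(\tau)\cos\tau t\,d\tau\;.
 \label{split}
\end{equation}
The function $\vartheta$ is even and rapidly decreasing, $\vartheta(0)=1$, and
all its moments vanish. Let $f_\pm(\cdot\,;\lambda)$ be the solution of
$A_\pm f=\lambda f$ with $f(0)=1$, expanded in $F$ through $F^{N-1}$ at fixed
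$E$. The returning waves are described by
\begin{equation}
 \Phi_j=f_+(u;\lambda_j)\,f_-(v;2-\lambda_j)\;,\qquad
 \Gamma_j=\rho_j^+\sum_k\rho^-_kR(s_{jk})\;.
 \label{Gamma}
\end{equation}
The direct waves are described by the Hadamard series
\begin{equation}
 G^{\rm s}(y,y')=\sum_{p<4N}\Theta_p(y,y')\,
 \partial_\omega^p\left[-\frac{\sqrt{2\omega}\,
 Y_1(\sqrt{2\omega}\,|y-y'|)}{4\pi|y-y'|}\right]_{\omega=2},
 \label{Gs}
\end{equation}
where $Y_1$ is the Neumann function, $\Theta_0=1$, and
\begin{equation}
 [p+(y-y')\cdot\nabla_y]\,\Theta_p=(\tfrac12\nabla_y^2-Q)\,\Theta_{p-1}\;.
 \label{Had}
\end{equation}
The $\Theta_p$ are the heat kernel coefficients of $A$. They are symmetric
polynomials of degree at most $4p$ in $y,y'$. By dimensional analysis they
contain $E^aF^b$ only if $2a+3b\ge p$, so that their coefficients are $O(h^p)$.

Operators near the core are measured with the weight $w=e^{-\kappa r}$, and
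$\tilde W=W/w^2$ is bounded. Let $G_0$ be the term $p=0$ of (\ref{Gs}). The
operator $wG_0w$ is compact. A null vector of $1+wG_0w\tilde W$ would be a
regular zero-energy solution of the field-free atom that is a pure Neumann wave
outside the core, and would thus have a half-integer quantum defect. Hence
$1+wG^{\rm s}w\tilde W$ has a uniformly bounded inverse for small $h$, and we
can define
\begin{equation}
 T=W(1+G^{\rm s}W)^{-1}\;,\quad K_{jj'}=\langle\Phi_j|T|\Phi_{j'}\rangle\;,\quad
 D_j=\langle\Phi_j|(1+WG^{\rm s})^{-1}|y^2d\rangle\;.
\end{equation}
With $\Gamma=\mathrm{diag}(\Gamma_j)$, the quantization condition is
$\det(\Gamma^{-1}+K)=0$. Channels with $\Gamma_j=0$ are omitted. The
corresponding staircase and response functions are
\begin{align}
 \mathcal N_{\rm sc}&=\mathcal N_0+\#\{s_{jk}<0\}
  +\mathrm{neg}(\Gamma^{-1}+K)-\mathrm{neg}\,\Gamma\;,\label{Nsc}\\
 g_{\rm sc}&=-\langle y^2d|(1+G^{\rm s}W)^{-1}G^{\rm s}|y^2d\rangle
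  -D^\dagger(\Gamma^{-1}+K)^{-1}D\;.\label{gsc}
\end{align}
Here neg counts negative eigenvalues, and $\mathcal N_0$ is an integer, given
below, that depends only on $V$. Energies at which some $s_{jk}$ vanishes are
excluded.

Our result is the following. \emph{For each $N\ge1$ there is a constant $C$
such that, for all sufficiently small $F$ and with $\Delta=CF^{N+3/4}$,}
\begin{equation}
 \mathcal N(E-\Delta)\le\mathcal N_{\rm sc}(E)\le\mathcal N(E+\Delta)\;.
 \label{main1}
\end{equation}
\emph{If the distance $\eta$ from $E$ to the nearest level is at least
$\Delta$, then}
\begin{equation}
 |g(E)-g_{\rm sc}(E)|\le CF^N\bigl(1+F^{3/4}/\eta\bigr)^2\;.
 \label{main2}
\end{equation}
\emph{If a level $E_n$ is at least a distance $\gamma$ from all others, with
$64\Delta\le\gamma\le F^{3/4}$, and if $|E'-E_n|\le\Delta$ and
$\eta=(\Delta\gamma^2)^{1/3}$, then}
\begin{equation}
 I_n=\frac\eta2\bigl[g_{\rm sc}(E'+\eta)-g_{\rm sc}(E'-\eta)\bigr]
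 +O\bigl(F^{3/4}(\Delta/\gamma)^{2/3}\bigr)\;.
 \label{main3}
\end{equation}
\emph{All three statements remain true if $wG^{\rm s}w$ is changed by a compact
self-adjoint operator of norm $O(F^N)$.}

By (\ref{main1}), any energy at which $\mathcal N_{\rm sc}$ passes from below
$n$ to at least $n$ lies within $\Delta$ of the $n$th level. No level is lost,
however close its neighbors are. Already for $N=1$ the error is a fraction
$O(F^{3/4})$ of the mean spacing. For $N=1$ and $\gamma$ of order $F$, the
error in (\ref{main3}) is $O(F^{5/4})$, whereas a typical strength is of order
$F$. The corrections in (\ref{n}) matter here. The term $n^{(1)}$ shifts levels
by $O(F)$, as does, for example, the part $-19F^2\nu^4/16$ of the second-order
Stark shift, where $\nu=(-2E)^{-1/2}$.

For $N=1$, the matrix $K$ depends on the core only through its quantum defects.
In this case $\Phi_j$ is a zero-field solution. We may also put $F=0$ in
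(\ref{Gs}) and keep any number of further terms, so that $T$ is rotationally
invariant. In terms of the energy-normalized regular Coulomb waves
$\mathsf F_\ell$,
\begin{equation}
 \Phi_j=\sum_\ell(-1)^\ell\sqrt{\frac{2\ell+1}{2\Pi_\ell}}\;
 t_\ell(\lambda_j-1)\,\mathsf F_\ell\;,\qquad
 \Pi_\ell=\prod_{p=1}^\ell(1+2p^2E)\;,
\end{equation}
where $t_0=1$ and
$(\ell+1)t_{\ell+1}(\xi)=(2\ell+1)\xi\,t_\ell-\ell(1+2\ell^2E)\,t_{\ell-1}$.
This is the frame transformation of regular solutions \cite{Fan81,Har82}. The
factor $\Pi_\ell$ only cancels the normalization of $\mathsf F_\ell$, so its
zeros are harmless. With
$\tan\delta_\ell=-\pi\langle\mathsf F_\ell|T|\mathsf F_\ell\rangle$ we obtain
\begin{equation}
 K_{jj'}=-\frac1\pi\sum_\ell\frac{2\ell+1}{2\Pi_\ell}\,
 t_\ell(\lambda_j-1)\,t_\ell(\lambda_{j'}-1)\tan\delta_\ell(E)\;.
 \label{K}
\end{equation}
To identify $\delta_\ell$, apply the construction without the quartic terms.
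Then $\lambda_j=\mu_j=(2j+1)/\nu$. The discrete orthogonality of the $t_\ell$
and Poisson's formula reduce $\sum_j\Gamma_j|\Phi_j\rangle\langle\Phi_j|$ to
$-\pi\cot(\pi\nu)|\mathsf F_\ell\rangle\langle\mathsf F_\ell|$ in each partial
wave, up to $O(h^\infty)$. The quantization condition becomes
$\nu+\delta_\ell/\pi\in\mathbb Z$, so $\delta_\ell/\pi$ is the usual quantum
defect \cite{Sea83}.

The orbits contained in these formulae can be displayed by Poisson summation,
although the proof does not use this form. It turns
$\sum_j\Gamma_j|\Phi_j\rangle\langle\Phi_j|$ into
\begin{equation}
 \sum_{l_+,l_-}(-1)^{l_++l_-}\iint_{n_\pm>0}d\lambda\,d\mu\;
 e^{2\pi i[l_+n_+(\lambda)+l_-n_-(\mu)]}\,R(\lambda+\mu-2)\,
 |\Phi_\lambda\rangle\langle\Phi_\lambda|\;,
\end{equation}
where $\Phi_\lambda$ is $\Phi_j$ with $\lambda_j$ replaced by $\lambda$. On the
segment $\lambda+\mu=2$, the stationary points $l_+n_+'=l_-n_-'$ are the
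non-axial closed orbits, and the end points are the axial ones. A bifurcation
occurs when a stationary point crosses an end point, and a local expansion
there leads to the Fresnel integrals of Refs.~\cite{Gao97,Bar02}. We make no
such expansion, so bifurcations need no separate treatment. The powers of $K$
in $(\Gamma^{-1}+K)^{-1}$ represent repeated core scattering. For
$2-\lambda_j\gg h$, the sum over $l_-$ gives
$\Gamma_j\simeq\pi\rho_j^+\tan\pi n_-(2-\lambda_j)$, which with (\ref{K}) is
the form of Harmin's condition. Equation (\ref{Gamma}) continues these weights
through the end of the segment.

The proof has four steps. We control the one-dimensional spectra, then the
hydrogenic Green's function $G=(A-2)^{-1}$, then the eigenfunctions of $B$, and
finally compare the two spectra. A hat marks exact counterparts of
semiclassical quantities.

Firstly, we show that the eigenvalues $\hat\lambda_j\le2+2\alpha$ and the
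normalized eigenfunctions $\phi_j$ of $A_\pm$ satisfy
\begin{equation}
 n(\hat\lambda_j)=j+\tfrac12\;,\qquad
 \hat\rho_j\equiv\phi_j(0)^2=1/n'(\hat\lambda_j)
 \label{1D}
\end{equation}
to all orders in $h$, uniformly down to $j=0$. We use a comparison equation, in
the manner of Refs.~\cite{Olv75,Kam10}. The radial equation reads
$[h^2\partial_x^2+q+h^2/4x^2]\sqrt x\,\phi=0$. It is solved by
$\sqrt x\,\phi=\zeta'^{-1/2}M_{n,0}(\zeta/h)$, with $M$ the Whittaker function
and $n=a/4h$, if
\begin{equation}
 \zeta'^2\left[\frac{a-\zeta}{4\zeta}+\frac{h^2}{4\zeta^2}\right]
 +\frac{h^2}2\{\zeta,x\}=q+\frac{h^2}{4x^2}\;.
 \label{Lio}
\end{equation}
The braces denote the Schwarzian derivative. We seek
$\zeta=\sum h^{2p}\zeta_p$ and $a=\sum h^{2p}a_p$, with $\zeta_p(0)=0$ and with
coefficients that are jointly analytic in $x,\lambda,\epsilon$, including at
$x_t=0$.

Write $q=(x_t-x)\tilde q/x$, where $\tilde q>0$, and $\Lambda^2=x(x_t-x)$. For
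analytic $\varphi$, let $\bar\varphi$ be its mean over $[0,x_t]$ with weight
$1/\Lambda$. The equation
\begin{equation}
 \Lambda(\Lambda c)'\equiv\Lambda^2c'+(\tfrac12x_t-x)\,c=\varphi-\bar\varphi
 \label{hom}
\end{equation}
has a unique analytic solution. For $x_t\ne0$ it is
$c=\Lambda^{-1}\int_0^x(\varphi-\bar\varphi)\,dx/\Lambda$, which is regular at
both ends of $[0,x_t]$. Near $x=x_t=0$, its Taylor coefficients obey
$(p+1)c_p=(p+\frac32)x_tc_{p+1}-\varphi_{p+1}$. Iteration gives a convergent
series in $x_t$, so $c$ is jointly analytic there as well.

At order $h^0$, Eq.~(\ref{Lio}) equates the two action integrals counted from
the origin, and $a_0$ is fixed by matching the turning points. This is the
usual Langer map, with $\zeta_0'>0$, and its analyticity is in question only at
$x=x_t=0$. There we put
\[
 \beta=\frac2\pi\int_0^1\sqrt{\frac{1-s}s\,\tilde q(sx_t)}\,ds\;,\qquad
 a_0=2\beta x_t\;,\qquad \zeta_0=2\beta\,(x+\Lambda^2t)\;.
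\]
We solve (\ref{hom}) with $\varphi=(x_t-x)(\sqrt{\tilde q}-\beta)$, which has
zero mean. Setting $x=x_t$ in (\ref{hom}) shows that $c$ is divisible by
$x_t-x$. The equality of the actions becomes
\[
 \beta\int_0^t\sqrt{\frac{1-xs}{1+(x_t-x)s}}\,ds=\frac c{x_t-x}\;,
\]
and the implicit function theorem gives an analytic $t$. At order $h^{2p}$, the
substitution $\zeta_p=x\zeta_0'c$ leads to
\[
 2\sqrt{\tilde q}\,\Lambda\bigl(\Lambda\sqrt{\tilde q}\,c\bigr)'
 +a_p\,x\zeta_0'^2/4\zeta_0=\varphi_p\;.
\]
The right side is determined by the lower orders. It is analytic because the
double poles in (\ref{Lio}) cancel. The coefficient of $a_p$ is positive, so
$a_p$ can be chosen to remove the mean, and (\ref{hom}) applies. The map
$\zeta$ carries the series (\ref{P}) for the Whittaker equation into that for
ours and preserves the contour integral. For the Whittaker equation, the
integral is $a/4h$, since all corrections to $P$ decay at least as
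$\zeta^{-2}$. Thus $a/4h$ is the series (\ref{n}).

If these series are truncated at high order, the comparison function solves the
radial equation with a potential changed by $O(h^L)$, with $L$ as large as we
please. For $n=j+\frac12$ it is a Laguerre function, exponentially small at the
wall, and hence a quasimode. Conversely, an exact eigenfunction is
exponentially small at the wall and transforms into a quasimode of the Laguerre
equation. The eigenvalues $j+\frac12$ of that equation are simple and have unit
spacing. The exact eigenfunctions therefore correspond one to one to the
comparison functions and agree with them in norm to all orders. On $u\le1$ both
are regular solutions of nearly the same equation, so their values at the
origin agree as well.

It remains to normalize the comparison function $\phi$, for which
$\phi(0)^2=1/h$. At the wall, the Wronskian of $\sqrt x\,\phi$ and its
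$\lambda$ derivative equals $n'$ times that of $M$ and $\partial_nM$, up to
exponentially small terms. Green's identity for the two equations gives, to all
orders,
\[
 \tfrac12\int\phi^2dx=hn'\int_0^\infty M_{j+1/2,0}(t)^2\,\frac{dt}t=hn'\;.
\]
As $u\,du=dx/2h^2$, this proves (\ref{1D}). Consequently, the quantities
(\ref{EBK}) have errors $O(h^2F^N)$, absolute for $\lambda_j,\mu_k$ and
relative for $\rho^\pm$.

Secondly, we turn to $G$, extended by zero beyond the walls. Inside the walls
the potentials are bounded, so the exact regular solutions grow at most as
$e^{Cu}$, also for bounded complex $\lambda$. The weight $w$ is a Gaussian in
$y$. The products $w\hat f_+\hat f_-$ and their derivatives in $\lambda$ and
$\mu$ are therefore bounded in norm, and replacing $\hat f$ with $f$ changes
them by $O(F^N)$. For each $j$ there are $O(1)$ values of $k$ with $s_{jk}$ in
a given interval of length $h$, and $\rho^\pm=O(h)$. Hence
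\begin{equation}
 \sum_{|s_{jk}-s_0|\le h}\rho^+_j\rho^-_k\le Ch\qquad(|s_0|\le\alpha)\;.
 \label{win}
\end{equation}
The same holds for the exact quantities, and the eigenfunction expansion yields
\begin{equation}
 \|w\,\vartheta((A-2)/h)\|\le Ch^{1/2}\;,\qquad
 \|w\bar R(A-2)\|\le Ch^{-1/2}\;.
 \label{half}
\end{equation}

No wave returns before the time $\tau_1/h$. More precisely, if an
operator-valued amplitude $\mathcal A(\lambda,\mu)$ has bounded derivatives and
is supported in $|\lambda+\mu-2|\le\alpha$, then
\begin{equation}
 \sum_{j,k}\rho_j^+\rho_k^-\mathcal A(\lambda_j,\mu_k)\,e^{-i\tau s_{jk}}
 =O(|\tau|^{-\infty})\;,\qquad1\le|\tau|\le\tau_1/h\;.
 \label{decay}
\end{equation}
After a partition of unity we may assume that $\mu\ge1/2$ on the support, or
else exchange the roles of $\lambda$ and $\mu$. Poisson's formula turns the sum
over $k$ into
$\sum_l(-1)^l\int\mathcal A\,e^{2\pi iln_-(\mu)-i\tau\mu}d\mu$. The derivative
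of the phase has modulus $|\tau|$ for $l=0$, and at least $c|l|/h$ otherwise.
Integration by parts and $\sum_j\rho_j^+=O(1)$ prove (\ref{decay}). By
(\ref{1D}), it also holds for the exact eigenvalues and weights.

We use this to show that
\begin{equation}
 \|w\,[\bar R(A-2)-G^{\rm s}]\,w\|=O(F^N)\;.
 \label{direct}
\end{equation}
Let $\bar R_\sigma$ be defined like $\bar R$, with $\sigma=h^\delta$ in place
of $h$ and $\delta>0$ small. The difference $\bar R-\bar R_\sigma$ is
$O(h^\infty)$ for $|s|\ge\alpha/2$. By (\ref{split}) it contains only times
between $c/\sigma$ and $\tau_1/h$, so (\ref{decay}) shows that it contributes
$O(h^\infty)$ to (\ref{direct}). Now let $A_0=-\frac12\nabla^2_y$ on
$\mathbb R^4$. For non-real $\omega$, the recursion (\ref{Had}) gives the
identity of kernels
\[
 (A-\omega)\sum_{p<L}\Theta_p\,\partial_\omega^p(A_0-\omega)^{-1}
 =1+\bigl[(Q-\tfrac12\nabla^2_y)\Theta_{L-1}\bigr]\,
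 \partial_\omega^{L-1}(A_0-\omega)^{-1}\;.
\]
The bracket is a polynomial of degree at most $4L$ with coefficients $O(h^L)$.
Each commutator of $y$ with $(A_0-\omega)^{-1}$ costs at most a factor
$C\Omega$, where $\Omega=(1+|\omega|)/|\mathrm{Im}\,\omega|$. Polynomials can
thus be moved through the free resolvent and absorbed by $w$. The same argument
bounds the error from cutting the sum off inside the walls, at $|y|\sim1/h$.
Between weights $w$, the sum therefore approximates $(A-\omega)^{-1}$ to
$O(h^L\Omega^{C_1L}/|\mathrm{Im}\,\omega|)$, with $C_1$ independent of $L$.

The Helffer--Sj\"ostrand formula \cite{Dim99} writes $\bar R_\sigma(A-2)$ as
$\pi^{-1}\int\bar\partial\tilde R(\omega)(A-\omega)^{-1}d^2\omega$, where
$\tilde R$ is an almost analytic extension of $\bar R_\sigma(\omega-2)$. For
any $L'$ it can be chosen with support in $\Omega\ge c$ and with
$|\bar\partial\tilde R|\le C\sigma^{-L'-2}(1+|\omega|)^{-2}\Omega^{-L'}$. It
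follows that
\[
 w\bar R_\sigma(A-2)w=\sum_{p<L}w\,\Theta_p\,
 \partial_\omega^p\bar R_\sigma(A_0-\omega)\big|_{\omega=2}\,w
 +O(h^L\sigma^{-C_2L})\;.
\]
We take $\delta<1/(2C_2)$ and $L\ge8N$. Between weights, the spectral density
of $A_0$ is smooth near $2$. Since the moments of $\vartheta$ vanish,
$\bar R_\sigma(s)$ may be replaced with the principal value of $1/s$, at a cost
$O(\sigma^\infty)$. The principal-value resolvent of $A_0$ is the bracket in
(\ref{Gs}), and the terms with $p\ge4N$ are $O(F^N)$. This proves
(\ref{direct}).

We can now compare $G$ with
$G_{\rm sc}=G^{\rm s}+\sum_j\Gamma_j|\Phi_j\rangle\langle\Phi_j|$. In the term
$(j,k)$ of $G_{\rm sc}$, replace $f_-(v;2-\lambda_j)$ with $f_-(v;\mu_k)$. The
change is $s_{jk}$ times a smooth amplitude, and the factor $s_{jk}$ turns $R$
into $\vartheta(s_{jk}/h)$. This function contains only times between $c/h$ and
$\tau_1/h$, so the total change is $O(h^\infty)$ by (\ref{decay}). Let
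$\mathcal P$ be the set of pairs with $|s_{jk}|\le h$. Let
$S=\mathrm{diag}(s_{jk})$ on $\mathcal P$, and let $Z$ have the columns
$(\rho^+_j\rho^-_k)^{1/2}wf_+(u;\lambda_j)f_-(v;\mu_k)$. We split off the poles
belonging to $\mathcal P$:
\begin{equation}
 wGw=\hat Z\hat S^{-1}\hat Z^\dagger+\hat Y\;,\qquad
 wG_{\rm sc}w=ZS^{-1}Z^\dagger+Y\;.
\end{equation}
Apart from the direct parts, $Y$ and $\hat Y$ are sums over pairs with
coefficient $R(s)-1/s$ in $\mathcal P$ and $R(s)$ outside it. This coefficient
is $O(h^{-1}(1+|s|/h)^{-2})$, and its derivative obeys the same bound with a
further factor $h^{-1}$. Equations (\ref{1D}), (\ref{win}) and (\ref{direct})
therefore give
\begin{equation}
 \|S-\hat S\|\le ChF^N,\qquad\|Z-\hat Z\|\le Ch^{1/2}F^N,\qquad
 \|Y-\hat Y\|\le CF^N,
 \label{err}
\end{equation}
together with $\|Z\|\le Ch^{1/2}$ and $\|Y\|\le C$. The later steps use the
accuracy of $G_{\rm sc}$ only through (\ref{err}), which accounts for the last
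sentence of the result.

Thirdly, we estimate how the eigenvalues of $B$ respond to small changes. The
identity $s\bar R(s)+\vartheta(s/h)=1$ implies, for any $\psi$ in the domain of
$B$,
\[
 [1+w\bar R(A-2)w\tilde W]\,w\psi
 =w\bar R(A-2)\,(B-2)\psi+w\,\vartheta((A-2)/h)\,\psi\;.
\]
By (\ref{direct}), the operator on the left has a uniformly bounded inverse.
With (\ref{half}), we obtain
\begin{equation}
 \|w\psi\|\le Ch^{1/2}\|\psi\|+C\|w\bar R(A-2)\,(B-2)\psi\|\;.
 \label{apriori}
\end{equation}
Let $\psi$ be a normalized eigenfunction of $B-t(h+|W|)$, where $|t|$ is small,
with eigenvalue $b$ in $[2-h,2+h]$. The last term of (\ref{apriori}) is at most
$Ch^{1/2}+C|t|\,\|w\psi\|$, so $\|w\psi\|^2\le Ch$. The Hellmann--Feynman
formula gives
\begin{equation}
 |db/dt|\le Ch\;.
 \label{dt}
\end{equation}
At $t=0$, we cut $\psi$ off near the walls, where it is exponentially small,
and pair $(A-b)\psi=-W\psi$ with $(y\cdot\nabla+2)\psi$. Since
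$\|(1+|y|)W\psi\|=O(h^{1/2})$ and $\|\nabla\psi\|=O(1)$, the resulting virial
identity is $2b=\langle2Q+y\cdot\nabla Q\rangle+O(h^{1/2})$. Inside the walls,
$|2Q+y\cdot\nabla Q|\le Ch^2y^2$. Therefore
\begin{equation}
 -db/dE=\langle y^2\rangle\ge c\,h^{-2}\;.
 \label{dE}
\end{equation}

Finally, we compare the spectra. Let $J=\mathrm{sgn}\,W$, with $J=1$ where
$W=0$. Consider self-adjoint operators that differ from $J$ by the sum of a
compact operator and one of norm less than $1$. For such an operator, let ind
be the net number of eigenvalues that become positive along a path from $J$
within this class. This number is independent of the path and is monotone in
the operator. The Birman--Schwinger principle for perturbations of indefinite
sign \cite{Pus09} states that
\begin{equation}
 \mathcal N(E)=\mathrm{neg}(A-2)+\mathrm{ind}\bigl(J+|W|^{1/2}G|W|^{1/2}\bigr)\;.
 \label{BS}
\end{equation}
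It also holds with $J+t$ in place of $J$, for $|t|<1$, if $W$ in $B$ is
replaced with $|W|^{1/2}(J+t)^{-1}|W|^{1/2}$. We set
$\mathcal N_0=\mathrm{ind}(J+|W|^{1/2}G_0|W|^{1/2})$. This operator is
invertible, so for small $h$ its index is unchanged when $G_0$ is replaced with
$G^{\rm s}$. Inertia is additive under Schur complements. Taking the complement
with respect to the channels $j$ shows that (\ref{Nsc}) is the right side of
(\ref{BS}), with $G_{\rm sc}$ in place of $G$ and $\#\{s_{jk}<0\}$ in place of
the first term.

Taking the complement with respect to $\mathcal P$ instead, and writing
$X=|W|^{1/2}/w$, we find
\begin{equation}
 \mathcal N_{\rm sc}=\#\{s_{jk}<-h\}+\mathrm{ind}\,\mathcal B\;,\qquad
 \mathcal B=\begin{pmatrix}-S&Z^\dagger X\\XZ&J+XYX\end{pmatrix}\;.
\end{equation}
The index is now counted from $\mathrm{diag}(-1,J)$. The same formula gives
$\mathcal N$ when $\hat{\mathcal B}$ is used. The first term is common to both,
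because $s_{jk}$ and $\hat s_{jk}$ have the same sign outside $\mathcal P$. A
singular $\hat S$ is covered by adding a positive constant to it and letting
that constant tend to zero. By (\ref{err}),
\[
 -t\,\mathrm{diag}(h,1)\le\mathcal B-\hat{\mathcal B}\le t\,\mathrm{diag}(h,1)\;,
 \qquad t=CF^N.
\]
Let $\Pi$ project onto the eigenfunctions of $A$ labeled by $\mathcal P$. Then
$\hat{\mathcal B}\pm t\,\mathrm{diag}(h,1)$ is the exact block operator
belonging to
\[
 A\mp th\Pi+|W|^{1/2}(J\pm t)^{-1}|W|^{1/2}\;.
\]
As $|(J\pm t)^{-1}-J|\le2t$, monotonicity gives
\[
 \mathrm{neg}\bigl[B-2+2t(h+|W|)\bigr]\le\mathcal N_{\rm sc}
 \le\mathrm{neg}\bigl[B-2-2t(h+|W|)\bigr]\;.
\]
By (\ref{dt}), the added terms move the eigenvalues near $2$ by $O(hF^N)$. By
(\ref{dE}), a change of $E$ by $Ch^3F^N$ moves them at least as far. This
proves (\ref{main1}).

For the response function, put $e=y^2d/w\in L^2$ and consider the linear system
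\begin{equation}
 Sc+Z^\dagger\tilde W\psi=e_1\;,\qquad(1+Y\tilde W)\psi-Zc=e_2\;,
 \label{sys}
\end{equation}
with $e_1=Z^\dagger e$ and $e_2=Ye$. Eliminating $c$ gives
$\psi=wG_{\rm sc}w(e-\tilde W\psi)$, so that $-\langle e|\psi\rangle$ is the
expression (\ref{gsc}). The system with hats gives $g$ in the same way. For
arbitrary $e_1$ and $e_2$, and with $e_1$ regarded as a vector in the range of
$\Pi$, the system with hats is solved by
\[
 \Psi=(B-2)^{-1}(e_1-w\tilde We_2)\;,\qquad c=\Pi\Psi\;,\qquad\psi=e_2+w\Psi\;.
\]
It is Fredholm of index zero, so this solution is unique. Let
$\mathcal L=1+h^3/\eta$. Equation (\ref{dE}) gives the first of the following
bounds, and (\ref{apriori}) then gives the second and the third in turn:
\begin{equation}
 \|(B-2)^{-1}\|\le C\frac{\mathcal L}h\;,\quad
 \|w(B-2)^{-1}\|\le C\frac{\mathcal L}{h^{1/2}}\;,\quad
 \|w(B-2)^{-1}w\|\le C\mathcal L\;.
 \label{res}
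\end{equation}
We measure the unknowns by $h^{1/2}\|c\|+\|\psi\|$ and the right sides by
$h^{-1/2}\|e_1\|+\|e_2\|$. In these norms the exact system has an inverse of
size $O(\mathcal L)$, and its right side is $O(1)$. By (\ref{err}), both the
operator and the right side of (\ref{sys}) differ from the exact ones by
$O(F^N)$. If $\eta\ge\Delta$ and the constant in $\Delta$ is large enough, the
Neumann series converges. The solutions then differ by $O(F^N\mathcal L^2)$,
which is (\ref{main2}).

To obtain (\ref{main3}), apply (\ref{res}) at $E=E_n+\gamma/2$. Since
$y^2\le4/h^2$,
\[
 \sum_{n'}\frac{I_{n'}}{(E-E_{n'})^2}=\bigl\||y|(B-2)^{-1}we\bigr\|^2
 \le C\frac{h^3}{\gamma^2}\;.
\]
Thus $I_n\le Ch^3$ and
$\sum_{n'\ne n}I_{n'}/(E_{n'}-E_n)^2\le Ch^3/\gamma^2$. The choice of $\eta$ in
(\ref{main3}) ensures that $16\Delta\le\eta\le\gamma/4$, so
\[
 \frac\eta2\bigl[g(E'+\eta)-g(E'-\eta)\bigr]
 =\sum_{n'}\frac{I_{n'}\eta^2}{\eta^2-(E'-E_{n'})^2}
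 =I_n+O\Bigl(h^3\frac{\Delta^2}{\eta^2}+h^3\frac{\eta^2}{\gamma^2}\Bigr)\;.
\]
By (\ref{main2}), replacing $g$ with $g_{\rm sc}$ adds $O(h^3\Delta/\eta)$.
Each of these errors is $O(h^3(\Delta/\gamma)^{2/3})$, and the proof is
complete.

Several extensions remain open. We have not treated $m\ne0$, polarization tails
of the core, or energies at and above the saddle, where the downhill action in
(\ref{n}) becomes singular. The constants have not been evaluated, so the
accuracy at a given laboratory field must still be tested numerically. Unlike
harmonic inversion, the construction relies on separability outside the core.
In a magnetic field, the first step of the proof would have to be replaced by a
quantization of the mixed hydrogenic dynamics.

In summary, we have carried the semiclassical calculation of individual Stark
lines from hydrogen over to atoms with a core, in which the orbits both
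bifurcate and diffract. A matrix whose size is of the order of the principal
quantum number accounts for both effects. With two action functions and the
quantum defects as input, it locates every level to a fraction $O(F^{3/4})$ of
the mean spacing. With the corrections given here, it yields the levels, and
the strengths of lines separated by any fixed power of $F$, to all orders in
the field.

\end{document}
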